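\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\setlist[enumerate]{label=$(\arabic*)$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\MY}{\operatorname{MY}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mP}{\mathbb{P}}

\title[Linear Chern number inequalities for Fano orbifolds]{The Miyaoka--Yau inequality is the only linear Chern number inequality for K\"ahler--Einstein Fano orbifolds}
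\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all linear inequalities between the orbifold Chern numbers of $n$-dimensional Fano varieties with quotient singularities and delta invariant at least $\delta_0\in[0,1]$. They are the non-negative combinations of $c_1^n\ge0$ and the Hisamoto--Iwai inequality
\[
\left(2(n+1)\widehat c_2-nc_1^2\right)\cdot c_1^{n-2}\ge-n(1-\delta_0)^2\,c_1^n .
\]
In particular, K\"ahler--Einstein Fano orbifolds satisfy no linear inequality involving a higher Chern class. For $n\ge3$, we also determine the closure of the set of pairs $(\min\{1,\delta\},\,\widehat c_2c_1^{n-2}/c_1^n)$, and we show that near equality in the Miyaoka--Yau inequality bounds no other Chern ratio.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $n$-dimensional Fano manifold $X$ with a K\"ahler--Einstein metric satisfies
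\begin{equation}
\label{eq-intro-MY}
\MY_n(X)\coloneqq\left(2(n+1)c_2(X)-nc_1(X)^2\right)\cdot c_1(X)^{n-2}\ge0
\end{equation}
by Chen and Ogiue \cite{CO75}. This is the positively curved form of the inequality of Miyaoka and Yau \cite{Miy77,Yau77}. With orbifold Chern classes, it holds for K-semistable klt Fano varieties \cite{GKP22,DGP24}. Hisamoto and Iwai \cite{HI26a} recently removed the stability assumption by adding an error term governed by the delta invariant $\delta(X)$; see Theorem \ref{thm-HI}, and see \cite{HI26b} for the soliton case.

These results involve only two Chern numbers, although an $n$-fold has one for every partition of $n$. It is therefore natural to ask what the K\"ahler--Einstein condition, or a lower bound on $\delta(X)$, says about the others. Sharp inequalities containing higher Chern classes are known under different hypotheses, such as K\"ahler hyperbolicity \cite{Li19}, and further inequalities for K\"ahler--Einstein manifolds were investigated in \cite{CL07}. For smooth varieties with $\pm K_X$ ample, all Chern ratios are bounded in terms of the dimension by \cite{DS17}, which answers a question going back to Hunt \cite{Hun89}.

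Our main result gives the complete list of linear inequalities for \emph{Fano orbifolds}, by which we mean Fano varieties with quotient singularities. For these varieties all orbifold Chern numbers are defined. Let $\cA_n$ be the space of real polynomials of weighted degree $n$ in $c_1,\ldots,c_n$, and write $\Phi(X)$ for the orbifold Chern number given by $\Phi\in\cA_n$.

\begin{thm}[{=Theorem \ref{thm-cone}}]
\label{thm-main}
Let $n\ge2$, $0\le\delta_0\le1$ and $\Phi\in\cA_n$. The following are equivalent.
\begin{enumerate}
\item $\Phi(X)\ge0$ for every $n$-dimensional Fano orbifold $X$ with $\delta(X)\ge\delta_0$.
\item There are real numbers $a,b\ge0$ such that
\[
\Phi=a\,c_1^n+b\left(\MY_n+n(1-\delta_0)^2c_1^n\right).
\]
\end{enumerate}
For $\delta_0=1$, it is enough to assume $(1)$ for K\"ahler--Einstein Fano orbifolds.
\end{thm}

Thus, if $\Phi$ is not a linear combination of $c_1^n$ and $c_2c_1^{n-2}$, then the ratio of $\Phi(X)$ to $\widehat c_2(X)\cdot c_1(X)^{n-2}$ is unbounded both above and below on K\"ahler--Einstein Fano orbifolds. The theorem also has a consequence for manifolds. For either sign of the Einstein constant, a pointwise computation with Chern forms can prove no linear inequality beyond the Miyaoka--Yau inequality and the positivity of the volume (Corollary \ref{cor-pointwise}).

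We outline the proof. If some facet normals of a polytope come close to satisfying a linear relation $\sum w_iu_i=0$ with $\sum w_i=0$, then the higher Chern numbers of the toric variety blow up, while $c_1^n$ and $c_2c_1^{n-2}$ stay bounded. The leading term is $\Phi(w)/\prod w_i$. Since $w$ is arbitrary, a valid inequality must agree with a multiple of the Euler number modulo $c_1$, once its factors of $c_1$ have been removed. We exclude this last possibility by using Brieskorn--Pham threefolds, products with projective spaces, and one family of toric fourfolds. The use of products and the cobordism ring to study bounds on Chern numbers follows Kotschick \cite{Kot12}.

In Section \ref{sec-near}, we turn to nonlinear constraints. Set $\mu(X)\coloneqq\MY_n(X)/c_1(X)^n$. Equality in \eqref{eq-intro-MY} forces a K-semistable $X$ to be a quotient of $\mP^n$ \cite{GKP22,DGP24}, and so it determines every Chern ratio. The next theorem shows that this numerical rigidity has no approximate version.

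\begin{thm}[{=Theorems \ref{thm-unbounded}, \ref{thm-density} and \ref{thm-smooth}}]
\label{thm-main-near}
Let $n\ge3$.
\begin{enumerate}
\item Let $\eta>0$, and suppose that $\Phi\in\cA_n$ is not a linear combination of $c_1^n$ and $c_2c_1^{n-2}$. Then $\Phi(X)/c_1(X)^n$ is unbounded on toric K\"ahler--Einstein Fano orbifolds with $\mu(X)<\eta$.
\item As $X$ runs over the $n$-dimensional klt Fano varieties, the closure of the set of pairs $(\min\{1,\delta(X)\},\mu(X))$ is
\[
\{(\delta,\mu)\in[0,1]\times\R:\mu\ge-n(1-\delta)^2\}.
\]
\item If $n=2m-1$, there is a smooth K\"ahler--Einstein Fano $n$-fold with $0<\mu(X)\le4m^3(2/m)^m$.
\end{enumerate}
\end{thm}

Part (2) is a Fano analogue of Sommese's density theorem for surfaces of general type \cite{Som84}.

The scope of these results has two limits. First, singularities are essential in Theorem \ref{thm-main}. Smooth Fano $n$-folds have only finitely many sets of Chern numbers \cite{KMM92}, so they satisfy further inequalities, which we do not determine. Second, we do not determine all nonlinear inequalities involving higher Chern classes; see Remark \ref{rem-open}.

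\medskip
\noindent{\bfseries Notation and conventions.}
All varieties are defined over $\C$. A Fano orbifold is a normal projective variety $X$ with quotient singularities and $-K_X$ ample. It carries the canonical orbifold structure, which has no isotropy in codimension one, so no boundary divisor occurs. We call $X$ K\"ahler--Einstein if it has an orbifold K\"ahler--Einstein metric. In that case $\delta(X)\ge1$ by \cite{Ber16,BJ20}.

\section{Preliminaries}

\subsection{Orbifold Chern numbers}

Let $\widehat c_i(X)\in H^{2i}(X,\Q)$ be the Chern classes of the orbifold tangent bundle. For $\Phi\in\cA_n$, we set $\Phi(X)\coloneqq\int_X\Phi(\widehat c_1(X),\ldots,\widehat c_n(X))$. We regard $\MY_n$ as an element of $\cA_n$. The number $\MY_n(X)$ is defined for every klt Fano variety, and it satisfies the following bound.

\begin{thm}[{\cite[Theorem 1.1]{HI26a}}]
\label{thm-HI}
Every $n$-dimensional klt Fano variety $X$ satisfies $\mu(X)\ge-n\left(1-\min\{1,\delta(X)\}\right)^2$.
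\end{thm}

A nonzero $\Phi\in\cA_n$ can be written uniquely as $\Phi=c_1^{n-k}\Psi$, where $\Psi\in\cA_k$ is not divisible by $c_1$. We call $k$ the \emph{level} of $\Phi$ and $\varphi\coloneqq\Psi|_{c_1=0}$ its \emph{leading part}. The level is at most $2$ exactly when $\Phi$ is a linear combination of $c_1^n$ and $c_2c_1^{n-2}$. For a real vector $w$, we write $\Psi(w)$ for the value of $\Psi$ at the elementary symmetric functions of $w$.

Let $Z$ be a product of projective spaces with $\dim Z=n-l$. The Whitney formula gives a polynomial $\Phi^Z\in\cA_l$ such that
\[
\Phi^Z(Y)=\Phi(Y\times Z)
\]
for all $l$-dimensional $Y$. It is obtained by substituting $\sum_ic_i\,c_{j-i}(Z)$ for $c_j$ and integrating over $Z$. Let $\partial$ be the derivation of $\R[c_1,c_2,\ldots]$ given by $\partial c_1=\partial c_2=0$ and $\partial c_j=c_{j-3}$ for $j\ge3$, where $c_0=1$.

\begin{lem}
\label{lem-product}
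Let $\Phi\in\cA_n$.
\begin{enumerate}
\item If $\Phi$ has level $k$ and $Z=\mP^{n-k}$, then $\Phi^Z\in\cA_k$ has level $k$.
\item If $\dim Z=n-3$, then the coefficient of $c_3$ in $\Phi^Z\in\cA_3$ is $(\partial\Phi)(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Modulo $c_1$, the substitution turns $c_1^{n-k}$ into $c_1(Z)^{n-k}$, which has top degree on $Z$. Hence $\Phi^Z\equiv(n-k+1)^{n-k}\varphi$ modulo $c_1$.

(2) Set $c_i=0$ for all positive $i\ne3$. The substitution becomes $c_j\mapsto c_j(Z)+c_3\,c_{j-3}(Z)$, and we take the term linear in $c_3$.
\end{proof}

\subsection{Toric Fano orbifolds}

Let $n\ge2$. For a finite set $U\subset\R^n$, put
\[
P(U)\coloneqq\{x\in\R^n:\langle u,x\rangle\ge-1\text{ for all }u\in U\}.
\]
We call $U$ \emph{admissible} if $P(U)$ is bounded, each hyperplane $\langle u,x\rangle=-1$ meets $P(U)$, and no point of $P(U)$ lies on more than $n$ of these hyperplanes. Then $P(U)$ is a simple polytope whose facets are indexed by $U$. Small perturbations of $U$ are again admissible and give the same combinatorial type. For a face $F$, let $U_F\subset U$ index the facets containing $F$.

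Suppose that $U$ is admissible and consists of primitive vectors of $\Z^n$. The normal fan of $P(U)$ then defines a toric Fano orbifold $X$, whose total Chern class is $\prod_{u\in U}(1+D_u)$, with $D_u$ the invariant divisors. For a general $\xi\in\R^n$ and a vertex $v$, let $a_v=(a_{v,1},\ldots,a_{v,n})$ be the coordinates of $\xi$ in the basis $U_v$. By the localization formula \cite{Bri97}, the number $\Phi(X)$ equals
\begin{equation}
\label{eq-localization}
\Phi(U)\coloneqq\sum_{v}\frac{\Phi(a_v)}{\lvert\det U_v\rvert\,a_{v,1}\cdots a_{v,n}}.
\end{equation}
Toric intersection theory \cite[Chapters 12 and 13]{CLS11} gives
\begin{equation}
\label{eq-faces}
(c_kc_1^{n-k})(U)=(n-k)!\sum_{\operatorname{codim}F=k}\frac{\vol_{n-k}(F)}{\bigl\lvert\bigwedge_{u\in U_F}u\bigr\rvert},
\end{equation}
where volumes and norms are Euclidean. By \cite[Corollary 7.16]{BJ20}, the invariant $\delta(X)$ equals
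\begin{equation}
\label{eq-delta}
\delta(U)\coloneqq\min_{u\in U}\frac{1}{1+\langle u,\beta\rangle}\le1,
\end{equation}
where $\beta$ is the barycenter of $P(U)$. If $\beta=0$, then $X$ is K\"ahler--Einstein by \cite{WZ04,SZ12}.

We use \eqref{eq-localization} and \eqref{eq-delta} as definitions for an arbitrary admissible $U$, and we put $\mu(U)\coloneqq\MY_n(U)/c_1^n(U)$. We call $U$ \emph{symmetric} if it is permuted freely by a finite group $G\subset\mathrm{GL}_n(\Z)$ that fixes no nonzero vector.

\begin{lem}
\label{lem-approx}
Let $U$ be admissible. Then $\Phi(U)$ is independent of $\xi$, and \eqref{eq-faces} holds. Moreover, there are toric Fano orbifolds $X_j$ such that
\[
\delta(X_j)\to\delta(U)
\quad\text{and}\quad
\frac{\Phi(X_j)}{c_1(X_j)^n}\to\frac{\Phi(U)}{c_1^n(U)}\quad\text{for all }\Phi\in\cA_n.
\]
If $U$ is symmetric, the $X_j$ can be chosen K\"ahler--Einstein.
\end{lem}

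\begin{proof}
For each $u\in\R^n$ there are primitive vectors $u^{(j)}\in\Z^n$ with $u^{(j)}/j\to u$. Indeed, by the prime number theorem we can take the first coordinate to be $\pm p=ju_1+o(j)$ with $p$ prime. We take the other coordinates within distance $2$ of those of $ju$, with the second one not divisible by $p$.

Put $U_j\coloneqq\{u^{(j)}:u\in U\}$. For large $j$ this set is admissible and defines a toric Fano orbifold $X_j$. The expressions \eqref{eq-localization} and \eqref{eq-faces} are continuous and homogeneous of degree $-n$ in $U$, while \eqref{eq-delta} is continuous and homogeneous of degree $0$. Letting $j\to\infty$ gives all assertions but the last.

If $U$ is symmetric, we choose $u^{(j)}$ for one $u$ in each $G$-orbit and extend equivariantly. The barycenter of $P(U_j)$ is then fixed by the dual action of $G$, and so it is zero.
\end{proof}

\begin{ex}[{cf. the weighted projective spaces in \cite[Section 3.2]{HI26a}}]
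\label{ex-simplex}
Suppose that $P(U)$ is a simplex, and let $a_0,\ldots,a_n$ be the barycentric coordinates of the origin. In the lattice case $D_i\equiv a_ic_1$, and so in general
\[
\mu(U)=-\sum_{i<j}(a_i-a_j)^2
\quad\text{and}\quad
\delta(U)=(n+1)\min_ia_i .
\]
For $0<\delta\le1$ and $a_1=\cdots=a_n=\frac{\delta}{n+1}$, we get $\delta(U)=\delta$ and $\mu(U)=-n(1-\delta)^2$.
\end{ex}

\section{Linear Chern number inequalities for Fano orbifolds}

\subsection{Three families of K\"ahler--Einstein orbifolds}

The following construction is the main ingredient of the proof. It cuts off very small neighborhoods of the vertices of a simplex by hyperplanes whose normals are almost linearly dependent.

\begin{prop}
\label{prop-thin}
Let $3\le k\le n$ and $\eta>0$. Let $w\in\R^k$ satisfy $\sum_iw_i=0$ and $\prod_iw_i\ne0$. Then there are a constant $C>0$ and symmetric admissible sets $U_\varepsilon\subset\R^n$, defined for small $\varepsilon>0$, with the following properties.
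\begin{enumerate}
\item $c_1^n(U_\varepsilon)\le(n+1)^n$ and $\mu(U_\varepsilon)<\eta$.
\item If $\Phi\in\cA_n$ has level $k$ and leading part $\varphi$, then
\[
\Phi(U_\varepsilon)=\frac{C}{\varepsilon}\cdot\frac{\varphi(w)}{w_1\cdots w_k}+O(1)
\qquad(\varepsilon\to0).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $e_1,\ldots,e_n$ be the standard basis, and put $e_0\coloneqq-\sum_{j=1}^ne_j$. The group $G=\Z/(n+1)$ acts on $\Z^n$ by permuting $e_0,\ldots,e_n$ cyclically, and it fixes no nonzero vector. Let $\Sigma\coloneqq P(\{e_0,\ldots,e_n\})$ be the polytope of $\mP^n$.

\setcounter{step}{0}
\begin{step}[Choice of the normals]
Let $H\subset\R^n$ be the affine hyperplane on which the coordinates sum to $1$. Consider the affine space
\[
\mathcal T\coloneqq\Bigl\{(\tau_1,\ldots,\tau_k,\tau')\in H^{k+1}:\sum_iw_i\tau_i=0\Bigr\}.
\]
Since $\sum w_i=0$, it contains the point at which all $k+1$ vectors equal $(\frac1n,\ldots,\frac1n)$. Since moreover $w_i\ne0$, forgetting any one $\tau_i$ gives an isomorphism $\mathcal T\cong H^k$.

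Let $\mathcal S$ be the finite collection of the linear subspaces
\[
\Span\{e_j:j\in J\}
\quad\text{and}\quad
\Span\{e_j-e_{j'}:j,j'\in J\}
\qquad(J\subset\{1,\ldots,n\}).
\]
We say that $m$ vectors are \emph{transverse} if their span is complementary to every member of $\mathcal S$ of dimension $n-m$. For $m\le n$, a general $m$-tuple in $H$ is transverse. Hence we can fix a point of $\mathcal T$ such that all coordinates of the $\tau_i$ and of $\tau'$ exceed $\frac1{2n}$, and every subfamily of $\tau_1,\ldots,\tau_k,\tau'$ that omits some $\tau_i$ is transverse. As $k\ge3$, the vectors $e_1,\ldots,e_n,\tau_1,\ldots,\tau_k$ are then pairwise non-proportional.

Put $\tau_1^\varepsilon\coloneqq\tau_1+\varepsilon(\tau'-\tau_1)$ and $\tau_i^\varepsilon\coloneqq\tau_i$ for $i\ge2$. Then
\begin{equation}
\label{eq-relation}
\sum_iw_i\tau_i^\varepsilon=\varepsilon w_1(\tau'-\tau_1).
\end{equation}
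For $\varepsilon\ne0$, the vectors $\tau_i^\varepsilon$ form a basis of the fixed space $W\coloneqq\Span\{\tau_2,\ldots,\tau_k,\tau'\}$. In particular they are transverse. For small $\varepsilon$, every proper subfamily is also transverse, by continuity from $\varepsilon=0$.
\end{step}

\begin{step}[The sets $U_\varepsilon$ and the proof of $(1)$]
For small $\sigma>0$, define
\[
U_\varepsilon\coloneqq\{e_0,\ldots,e_n\}\cup G\cdot\Bigl\{\frac{\tau_1^\varepsilon}{1-\sigma},\ldots,\frac{\tau_k^\varepsilon}{1-\sigma}\Bigr\}.
\]
In the coordinates $z_j\coloneqq x_j+1-\sigma$, the inequalities given by $e_1,\ldots,e_n$ and by $\tau_i^\varepsilon/(1-\sigma)$ read
\begin{equation}
\label{eq-corner}
z_j\ge-\sigma\quad(1\le j\le n),
\qquad
\langle\tau_i^\varepsilon,z\rangle\ge0\quad(1\le i\le k).
\end{equation}
The coordinates of $\tau_i^\varepsilon$ exceed $\frac1{2n}$. So the part of $\Sigma$ where some $\langle\tau_i^\varepsilon,z\rangle\le0$ lies within distance $O(\sigma)$ of the vertex $x=(-1,\ldots,-1)$. For small $\sigma$, it is disjoint from its translates under $G$ and from the opposite facet. It follows that $G$ permutes $U_\varepsilon$ freely. Every hyperplane meets $P(U_\varepsilon)$, because the point $z=0$ lies on all $k$ new hyperplanes in \eqref{eq-corner}.

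Suppose that a point satisfies $z_j=-\sigma$ for $j\in J$ and $\langle\tau_i^\varepsilon,z\rangle=0$ for $i\in I$, where $|I|+|J|=n+1$. Then $J\ne\varnothing$, and $z$ is orthogonal to $\tau_i^\varepsilon$ for $i\in I$ and to $e_j-e_{j'}$ for $j,j'\in J$. Transversality gives $z=0$, which contradicts $z_j=-\sigma$. Hence $U_\varepsilon$ is admissible and symmetric.

Now let $\sigma\to0$ in \eqref{eq-faces}, for codimensions $0$ and $2$. The volume of $P(U_\varepsilon)\subset\Sigma$ and the volumes of its old faces of codimension two tend to those for $\Sigma$. Each new face of codimension two has volume $O(\sigma^{n-2})$, which tends to $0$ since $n\ge3$, and the wedge product of its two normals is bounded away from zero. These estimates are uniform in $\varepsilon$. As $\mu(\mP^n)=0$, we can fix $\sigma$ so that (1) holds.
\end{step}

\begin{step}[Proof of $(2)$]
Choose $\xi$ outside all proper subspaces spanned by $G$-translates of the vectors $e_j,\tau_i,\tau'$. The $k$ new facets in \eqref{eq-corner} meet in the face
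\[
F=\{z\in W^\perp:z_j\ge-\sigma\text{ for all }j\}.
\]
This face has dimension $n-k$ and does not depend on $\varepsilon$.

If a vertex $v$ lies on no translate of $F$, then by transversality $U_v$ converges to a basis of $\R^n$ as $\varepsilon\to0$. All coordinates of $\xi$ in this basis are nonzero. So these vertices contribute $O(1)$ to \eqref{eq-localization}.

Let $v$ be a vertex of $F$. Then $U_v$ consists of the $k$ vectors $\tau_i^\varepsilon/(1-\sigma)$ and of $e_j$ for $j\in J$, where $|J|=n-k$. Write
\[
\xi=\alpha(\tau'-\tau_1)+\sum_{i=2}^k\gamma_i\tau_i+\sum_{j\in J}b_je_j,
\]
and put $\gamma_1\coloneqq0$. The coefficients do not depend on $\varepsilon$, and $\alpha$ and all $b_j$ are nonzero by the choice of $\xi$. By \eqref{eq-relation}, the coordinates of $\xi$ in the basis $U_v$ are $(a,b)$, where
\[
a_i=(1-\sigma)\Bigl(\frac{\alpha w_i}{\varepsilon w_1}+\gamma_i\Bigr).
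\]
Since $\sum w_i=0$, the sum $c_1(a,b)$ of all coordinates does not depend on $\varepsilon$. The determinant of $U_v$ is a nonzero constant times $\varepsilon$. So the contribution of $v$ to \eqref{eq-localization}, for $\Phi=c_1^{n-k}\Psi$, is
\[
\frac{C_v}{\varepsilon}\cdot\frac{\Psi(a,b)}{a_1\cdots a_k},
\]
where $C_v$ depends on neither $\varepsilon$ nor $\Psi$. As $\Psi$ is homogeneous of degree $k$ and $c_1(w)=0$, we have
\[
\frac{\Psi(a,b)}{a_1\cdots a_k}=\frac{\Psi(w,0)}{w_1\cdots w_k}+O(\varepsilon)=\frac{\varphi(w)}{w_1\cdots w_k}+O(\varepsilon).
\]
The same computation applies to the translates of $F$. Summing over the vertices, we obtain the formula in (2) with a real constant $C$ that does not depend on $\Phi$.

To see that $C>0$, take $\Phi=c_kc_1^{n-k}$, for which $\varphi(w)=w_1\cdots w_k$. All terms in \eqref{eq-faces} are positive, and the term of $F$ is a positive constant times $1/\varepsilon$. Hence $C>0$.\qedhere
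\end{step}
\end{proof}

By \eqref{eq-faces}, toric Fano orbifolds have positive orbifold Euler number. We therefore also need a non-toric family.

\begin{ex}
\label{ex-Brieskorn}
For $n\ge2$ and $d\ge1$, let
\[
X_{n,d}\coloneqq\{x_0^2+x_1^2+z_1^{2d}+\cdots+z_n^{2d}=0\}\subset\mP(d,d,1,\ldots,1).
\]
This $n$-dimensional hypersurface is quasi-smooth, and it has isotropy only at the two points where $z=0$. By a theorem of Liu, Sano and Tasin \cite[Theorem 1.4]{LST22}, the link of $\sum_{i=0}^Ny_i^{a_i}=0$, with $N\ge3$ and $2\le a_0\le\cdots\le a_N$, has a Sasaki--Einstein metric with the standard Reeb field whenever
\[
1<\sum_{i=0}^N\frac1{a_i}<1+\frac{N}{a_N}.
\]
In our case this condition reads $1<1+\frac n{2d}<1+\frac{n+1}{2d}$. Thus $X_{n,d}$ is a K\"ahler--Einstein Fano orbifold.

With $h\coloneqq c_1(\cO(1))$, the total Chern class is
\[
\frac{(1+h)^n(1+dh)^2}{1+2dh}=(1+h)^n\left(1+d^2h^2-2d^3h^3+\cdots\right).
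\]
In particular, $\mu(X_{n,d})\to+\infty$ as $d\to\infty$. For $n=3$, we obtain
\begin{equation}
\label{eq-threefold}
c_1=3h,\qquad\widehat c_2=(d^2+3)h^2,\qquad\widehat c_3=(1+3d^2-2d^3)h^3 .
\end{equation}
\end{ex}

The last family is needed only in dimension four.

\begin{lem}
\label{lem-fourfold}
For any $\alpha,\beta\in\R$, there is a toric K\"ahler--Einstein Fano orbifold of dimension four on which $c_4-c_1c_3+\alpha c_1^2c_2+\beta c_1^4$ is negative.
\end{lem}

\begin{proof}
Let $e_0,e_1,e_2$ and $f_0,f_1,f_2$ be the ray generators of the two factors of $\mP^2\times\mP^2$. Let $G=\Z/3$ permute both triples cyclically. The vectors $e_0,f_1,f_2$ determine an edge $I$ of the polytope, and the three translates of $I$ are disjoint. Fix $t_1,t_2,t_3>0$ with sum $1$, and put $S\coloneqq\sum_i1/t_i$. For small $\sigma>0$, let $U$ consist of the six ray generators and the $G$-orbit of
\[
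u\coloneqq\frac{t_1e_0+t_2f_1+t_3f_2}{1-\sigma}.
\]
The new inequality cuts off a neighborhood of $I$ of width $O(\sigma)$, and it replaces $I$ by a facet which is combinatorially a triangular prism. Thus $U$ is admissible and symmetric. We evaluate \eqref{eq-faces} as $\sigma\to0$.

The new faces of dimension two have area $O(\sigma)$. So $c_1^4(U)$ and $(c_1^2c_2)(U)$ tend to their values on $\mP^2\times\mP^2$, whatever the $t_i$ are.

Each endpoint of $I$ is replaced by three vertices with determinants $t_i/(1-\sigma)$. Since $c_4(\mP^2\times\mP^2)=9$, we get
\[
c_4(U)\to9+3\cdot2(S-1).
\]
Each of the $18$ original edges contributes $3$ to $c_1c_3$. The edge $I$ is replaced by three long edges, whose contributions tend to $3/t_i$, and by six edges of length $O(\sigma)$. Hence
\[
(c_1c_3)(U)\to54+3\cdot3(S-1).
\]
Therefore $(c_4-c_1c_3)(U)\to-45-3(S-1)$. We choose $S$ large, then choose $\sigma$ small, and apply Lemma \ref{lem-approx}.
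\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{thm}[{=Theorem \ref{thm-main}}]
\label{thm-cone}
Let $n\ge2$ and $0\le\delta_0\le1$. A polynomial $\Phi\in\cA_n$ is non-negative on all $n$-dimensional Fano orbifolds with $\delta(X)\ge\delta_0$ if and only if
\begin{equation}
\label{eq-combination}
\Phi=a\,c_1^n+b\left(\MY_n+n(1-\delta_0)^2c_1^n\right)
\end{equation}
with $a,b\ge0$. For $\delta_0=1$, it suffices to test K\"ahler--Einstein Fano orbifolds.
\end{thm}

\begin{proof}
The ``if'' part follows from Theorem \ref{thm-HI}. For the converse, let $\cN_n\subset\cA_n$ be the set of polynomials that are non-negative on all K\"ahler--Einstein Fano orbifolds of dimension $n$. In each case of the theorem, $\Phi\in\cN_n$. In the first four steps we show that no element of any $\cN_n$ has level at least $3$.

Suppose that $\Phi\in\cN_n$ has level $k\ge3$. The product of a K\"ahler--Einstein Fano orbifold with projective spaces is again K\"ahler--Einstein. So $\Phi^{\mP^{n-k}}$ belongs to $\cN_k$, and it has level $k$ by Lemma \ref{lem-product} (1). We may thus assume that $n=k$.

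\setcounter{step}{0}
\begin{step}[The leading part is a positive multiple of $c_n$]
\label{step-leading}
Let $\varphi$ be the leading part of $\Phi$, and let $H_0\subset\R^n$ be the hyperplane $\sum w_i=0$. By Proposition \ref{prop-thin} and Lemma \ref{lem-approx},
\[
\frac{\varphi(w)}{w_1\cdots w_n}\ge0
\qquad\text{for all }w\in H_0\text{ with }w_1\cdots w_n\ne0 .
\]
Since $n\ge3$, the linear forms $w_i$ are pairwise non-proportional on $H_0$. So the denominator changes sign when $w$ crosses $\{w_i=0\}$ at a general point, and $\varphi$ must vanish there. It follows that $\varphi|_{H_0}$ is divisible by $w_1\cdots w_n$. Both polynomials have degree $n$, and hence $\varphi|_{H_0}=\lambda w_1\cdots w_n$ with $\lambda\ge0$.

The elementary symmetric functions of degrees $2,\ldots,n$ are algebraically independent on $H_0$. Thus $\varphi=\lambda c_n$, and $\lambda>0$ because $\varphi\ne0$. After rescaling, we have
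\begin{equation}
\label{eq-Euler}
\Phi=c_n+c_1\Theta\qquad\text{with }\Theta\in\cA_{n-1}.
\end{equation}
\end{step}

\begin{step}[The case $n=3$]
\label{step-three}
By \eqref{eq-threefold} and \eqref{eq-Euler}, we have $\Phi(X_{3,d})=(-2d^3+O(d^2))\int h^3$. This is negative for large $d$, a contradiction. Consequently, the coefficient of $c_3$ vanishes in every element of $\cN_3$.
\end{step}

\begin{step}[The case $n\ge5$]
\label{step-five}
Assume first only that $n\ge4$. Let $Z$ be any product of projective spaces with $\dim Z=n-3$. Then $\Phi^Z\in\cN_3$. So Step \ref{step-three} and Lemma \ref{lem-product} (2) give $(\partial\Phi)(Z)=0$. No nonzero Chern number vanishes on all products of projective spaces \cite[Theorem 16.7]{MS74}. Hence
\begin{equation}
\label{eq-derivation}
\partial\Phi=0 .
\end{equation}
On the other hand, \eqref{eq-Euler} gives $\partial\Phi=c_{n-3}+c_1\partial\Theta$. For $n\ge5$ this is nonzero modulo $c_1$, a contradiction.
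\end{step}

\begin{step}[The case $n=4$]
By \eqref{eq-Euler}, we can write $\Phi=c_4+\gamma c_1c_3+\alpha c_1^2c_2+\beta c_1^4$. Then $\partial\Phi=(1+\gamma)c_1$, and so $\gamma=-1$ by \eqref{eq-derivation}. This contradicts Lemma \ref{lem-fourfold}.
\end{step}

\begin{step}[The signs of the coefficients]
We return to $\Phi$ as in the theorem. By the previous steps, it has the form \eqref{eq-combination} for some real numbers $a$ and $b$. Since $\mu(X_{n,d})\to+\infty$, we have $b\ge0$.

If $\delta_0=1$, then evaluating on $\mP^n$ gives $a\ge0$. If $\delta_0<1$, take $\delta\in(\delta_0,1)$ and apply Lemma \ref{lem-approx} to Example \ref{ex-simplex}. The resulting orbifolds eventually satisfy $\delta(X_j)>\delta_0$, and in the limit we obtain
\[
a+bn\left((1-\delta_0)^2-(1-\delta)^2\right)\ge0 .
\]
Letting $\delta\to\delta_0$ gives $a\ge0$.\qedhere
\end{step}
\end{proof}

\subsection{Pointwise inequalities}

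The proofs of the Miyaoka--Yau inequality in \cite{CO75,Yau77} show that the corresponding Chern form has a sign at every point. For an algebraic K\"ahler curvature tensor $R$ on $\C^n$, let $\Phi(R)\in\R$ be the Chern--Weil form of $\Phi$ divided by the volume form.

\begin{cor}
\label{cor-pointwise}
Let $n\ge2$, $\kappa\in\{1,-1\}$ and $\Phi\in\cA_n$. Assume that $\kappa^n\Phi(R)\ge0$ for every K\"ahler curvature tensor $R$ with Ricci tensor $\kappa g$. Then $\Phi=a\,c_1^n+b\MY_n$ with $a,b\ge0$.
\end{cor}

\begin{proof}
Since $\Phi(-R)=(-1)^n\Phi(R)$, we may assume that $\kappa=1$. Chern--Weil theory then shows that $\Phi$ is non-negative on every K\"ahler--Einstein Fano orbifold, and Theorem \ref{thm-cone} applies.
\end{proof}

\section{Chern numbers near the equality case}
\label{sec-near}

\subsection{Unboundedness and density}

\begin{thm}
\label{thm-unbounded}
Let $\eta>0$, and let $\Phi\in\cA_n$ have level $k\ge3$. Then $\Phi(X)/c_1(X)^n$ is unbounded on toric K\"ahler--Einstein Fano orbifolds with $\mu(X)<\eta$.
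\end{thm}

\begin{proof}
The leading part $\varphi$ does not vanish identically on the hyperplane $\sum w_i=0$ in $\R^k$. Choose a general point $w$ of this hyperplane. The sets in Proposition \ref{prop-thin} satisfy $\mu(U_\varepsilon)<\eta$ and $\lvert\Phi(U_\varepsilon)\rvert/c_1^n(U_\varepsilon)\to\infty$. We conclude by Lemma \ref{lem-approx}.
\end{proof}

Together with Theorem \ref{thm-HI}, the next result gives Theorem \ref{thm-main-near} (2).

\begin{thm}
\label{thm-density}
Let $n\ge3$, $0<\delta\le1$ and $\mu_0>-n(1-\delta)^2$. There are $n$-dimensional toric Fano orbifolds $X_j$ with $\delta(X_j)\to\delta$ and $\mu(X_j)\to\mu_0$. If $\delta=1$, they can be chosen K\"ahler--Einstein.
\end{thm}

\begin{proof}
Let $p_0,\ldots,p_n$ be the vertices of the polytope $\Sigma$ of $\mP^n$, indexed by $\Z/(n+1)$. Let $y_0,\ldots,y_n$ be the barycentric coordinates. For $0<t\le s$ with $s$ small, define $P_{s,t}\subset\Sigma$ by
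\[
\ell_i\coloneqq y_{i+1}+\frac ts\sum_{j\ne i,i+1}y_j-t\ge0
\qquad(i\in\Z/(n+1)).
\]
The $i$-th inequality cuts off the vertex $p_i$ inside the region $y_i\ge1-s$. So $P_{s,t}$ is simple. By cyclic symmetry, its barycenter is the center $\beta$ of $\Sigma$.

We take the point $o\coloneqq(1-\delta)p_0+\delta\beta$ as the new origin. Then $y_j(o)\ge\delta y_j(\beta)$ for all $j$, with equality for $j\ne0$. The function $\ell_i+t$ is a non-negative combination of the $y_j$, and its value at $\beta$ is at least $\frac1{n+1}$. For $s<\frac{\delta}{n+1}$, it follows that
\[
\frac{\ell_i(o)}{\ell_i(\beta)}\ge\frac{\delta(\ell_i(\beta)+t)-t}{\ell_i(\beta)+t}\ge\delta-(n+1)s>0 .
\]
So $o$ is an interior point, and $P_{s,t}-o=P(U_{s,t})$ for an admissible set $U_{s,t}$. By \eqref{eq-delta}, the number $\delta(U_{s,t})$ is the minimum of $\ell(o)/\ell(\beta)$ over the affine functions $\ell$ defining the facets. Hence
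\[
\delta-(n+1)s\le\delta(U_{s,t})\le\delta .
\]

As $s\to0$, the new faces of codimension two of $P_{s,s}$ have volume $O(s^{n-2})$, and their two normals converge to linearly independent vectors. So $\mu(U_{s,s})\to-n(1-\delta)^2$ by \eqref{eq-faces} and Example \ref{ex-simplex}.

Now fix $s$ and let $t\to0$. The face $\{y_1=\ell_0=0\}$ is the simplex with vertices $p_0+s(p_j-p_0)$ for $2\le j\le n$, and it does not depend on $t$. Its two normals converge to the same vector, because $\ell_0\to y_1$. So $\mu(U_{s,t})\to+\infty$ by \eqref{eq-faces}.

By continuity, for each small $s$ there is a $t$ with $\mu(U_{s,t})=\mu_0$. If $\delta=1$, then $o=\beta$ and $U_{s,t}$ is symmetric. We let $s\to0$ and apply Lemma \ref{lem-approx}.
\end{proof}

\begin{rem}
\label{rem-open}
The argument of Step \ref{step-leading} in the proof of Theorem \ref{thm-cone} shows that the ratio in Theorem \ref{thm-unbounded} is unbounded in both directions, unless the leading part of $\Phi$ is a multiple of $c_k$. We do not know whether $\widehat c_3(X)/c_1(X)^3$ is bounded below by some function of $\mu(X)$ on K\"ahler--Einstein Fano orbifolds of dimension three. By \eqref{eq-threefold}, such a function would have to reach values of order $-\mu^{3/2}$.
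\end{rem}

\subsection{The smooth case}

Let $X\not\cong\mP^n$ be a smooth K-semistable Fano variety. Then $\MY_n(X)$ is a positive integer by the equality case in \cite{HI26a}, and $c_1(X)^n\le(n+1)^n$ by \cite{Fuj18}. Thus $\mu(X)\ge(n+1)^{-n}$. We show that this gap does decay superexponentially. The examples are projective bundles of the kind studied by Koiso and Sakane \cite{KS86}.

\begin{thm}
\label{thm-smooth}
Let $m\ge2$ and $n=2m-1$. The projective bundle
\[
X\coloneqq\mP_{\mP^{m-1}\times\mP^{m-1}}\bigl(\cO\oplus\cO(m-1,1-m)\bigr)
\]
is a K\"ahler--Einstein Fano manifold, and $0<\mu(X)\le4m^3(2/m)^m$.
\end{thm}

\begin{proof}
Put $k\coloneqq m-1$. The ray generators of $X$ are $e_1,\ldots,e_m$, $f_1,\ldots,f_m$ and $\pm v$, subject to $\sum e_i=kv=-\sum f_j$. The anticanonical polytope is
\[
\Bigl\{(x,y,t):x_i\ge0,\ y_j\ge0,\ \sum_ix_i=m+kt,\ \sum_jy_j=m-kt,\ \lvert t\rvert\le1\Bigr\},
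\]
and $X$ is Fano because $k<m$. The polytope is invariant under permutations of the $x_i$, permutations of the $y_j$, and the map $(x,y,t)\mapsto(y,x,-t)$. So its barycenter is the point $x_i=y_j=1$, $t=0$, which is the origin. Hence $X$ is K\"ahler--Einstein.

Consider an ample invariant divisor whose coefficients sum to $p$ on the $e_i$ and to $q$ on the $f_j$, and equal $\alpha$ and $\beta$ on $v$ and $-v$. Up to a constant factor, its volume is
\[
V(p,q,\alpha,\beta)=\int_{-\alpha}^{\beta}(p+kt)^{k}(q-kt)^{k}\,dt .
\]
Since $c_1^2-2c_2=\sum_uD_u^2$, we obtain
\begin{equation}
\label{eq-smooth-mu}
\mu(X)=1-(n+1)\,\frac{\bigl(m\partial_p^2+m\partial_q^2+\partial_\alpha^2+\partial_\beta^2\bigr)V}{n(n-1)V},
\end{equation}
evaluated at $(m,m,1,1)$. Put $g(t)\coloneqq(m^2-k^2t^2)^k$ and $I\coloneqq\int_{-1}^1g\,dt$. The operator $\partial_p-\partial_q$ acts on the integrand as $k^{-1}\partial_t$, and $V(mr,mr,1,1)=r^n\int_{-1/r}^{1/r}g\,dt$. At $(m,m,1,1)$, it follows that
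\begin{align*}
(\partial_\alpha^2+\partial_\beta^2)V&=2g'(1),\\
(\partial_p-\partial_q)^2V&=2g'(1)/k^2,\\
m^2(\partial_p+\partial_q)^2V&=n(n-1)I-4(n-1)g(1)+2g'(1).
\end{align*}
We have $g(1)=n^{m-1}$ and $g'(1)=-2k^3n^{m-2}$. Substituting into \eqref{eq-smooth-mu} gives
\[
\mu(X)=\frac{4(n-1)g(1)-\left(2+4m+2m^2/k^2\right)g'(1)}{n(n-1)I}
=\frac{2n^{m-3}(2m^3-2m^2+4m-1)}{I},
\]
which is positive. For $\lvert t\rvert\le1/m$ we have $g(t)\ge(m^2-1)^{m-1}\ge m^{2m-2}/2$, and so $I\ge m^{2m-3}$. Using $2m^3-2m^2+4m-1\le2m^3$ and $m\le n\le2m$, we conclude that
\[
\mu(X)\le\frac{4m^6n^{m-3}}{m^{2m}}\le4m^3\Bigl(\frac2m\Bigr)^m .\qedhere
\]
\end{proof}

\end{document}
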